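\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{\textbf{Spaces of regular maps of bounded degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\paragraph{Abstract.} Let $f:X\to Y$ be a regular map from a compact real algebraic set to a uniformly retract rational one. Kucharz proved that the spaces of regular and of continuous maps from $X$ to $Y$ have the same homotopy groups at $f$. We determine how fast the degree of the regular maps has to grow with the index of the homotopy group. If the components of $Y$ have finite fundamental groups, there is a constant $C$ such that, for all $k\geq1$, the inclusion of the regular maps of degree at most $Ck$ induces a split surjection on $\pi_k$. The dimension of $X$ is arbitrary. Examples show that linear growth is optimal, that the surjection need not be injective, and that the assumption on fundamental groups cannot be dropped.

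\section{Introduction}

We work with real algebraic sets and regular maps as in \cite{BCR}, and topological notions refer to the Euclidean topology. A map $g:S\to\R^n$ on a subset $S$ of $\R^m$ is \emph{regular of degree at most $d$} if
$$g=(P_1/Q,\ldots,P_n/Q)$$
for some polynomials $P_1,\ldots,P_n,Q$ of degree at most $d$, where $Q$ has no zero on $S$. For $Y\subset\R^n$ we have the spaces
$$\Reg_d(S,Y)\subset\Reg(S,Y)\subset\C(S,Y)$$
of maps $S\to Y$ that are regular of degree at most $d$, regular, and continuous, respectively. All three carry the compact-open topology. Replacing source and target by biregularly isomorphic sets changes degrees by at most a constant factor.

\begin{definition}[see \cite{B1}]\label{urr}
An algebraic set $Y$ is \emph{uniformly retract rational} if it is covered by Zariski open sets $V$ whose identity map factors, by regular maps, through a Zariski open subset of some affine space.
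\end{definition}

Banecki \cite{B2} showed that this class contains all nonsingular retract rational varieties, and hence all nonsingular rational ones. Our starting point is the following theorem.

\begin{theorem}[Kucharz {\cite[Theorem 1.2]{K}}]\label{kucharz}
Let $X$ be a compact real algebraic set, $Y$ a uniformly retract rational one, and $f\in\Reg(X,Y)$. Then $\pi_k(\Reg(X,Y),f)\to\pi_k(\C(X,Y),f)$ is bijective for $k\geq1$ and injective for $k=0$.
\end{theorem}

This says nothing about the degrees required to represent $\pi_k$. Our main result bounds them.

\begin{theorem}\label{main}
Let $X$, $Y$, $f$ be as in Theorem \ref{kucharz}, and assume that every connected component of $Y$ has finite fundamental group. Then there is a constant $C$ such that, for all $k\geq1$ and $d\geq Ck$, the homomorphism
$$i_*:\pi_k(\Reg_d(X,Y),f)\to\pi_k(\C(X,Y),f)$$
induced by the inclusion is a split surjection.
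\end{theorem}

The target can be, for instance, a sphere $\Sp^n$ with $n\geq2$, any Grassmannian other than $\mathbb{P}^1(\R)$, or $SO(n)$ with $n\geq3$. For spheres we obtain the following.

\begin{corollary}
Let $m\geq1$, $n\geq2$, and let $f:\Sp^m\to\Sp^n$ be constant. There is a constant $C$ such that $\pi_k(\Sp^n)\oplus\pi_{k+m}(\Sp^n)$ is a direct summand of $\pi_k(\Reg_d(\Sp^m,\Sp^n),f)$ whenever $2\leq k\leq d/C$.
\end{corollary}

Ranges that grow linearly with the degree go back to Segal \cite{S}. Mostovoy \cite{M} obtained such a range for maps $\mathbb{P}^1(\R)\to\mathbb{P}^n(\R)$. Adamaszek, Kozlowski and Yamaguchi \cite{AKY} treated maps $\mathbb{P}^m(\R)\to\mathbb{P}^n(\R)$ with $m<n$; see also \cite{KY}, and \cite{KOY} for toric targets. Those papers prove isomorphisms, in homotopy or in homology, but only for special targets and for sources of small dimension compared with the target. Theorem \ref{main} has no such restriction on the source.

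The next three examples show that Theorem \ref{main} cannot be improved in three respects. First, linear growth is necessary, for sources of every positive dimension.

\begin{example}\label{sharp}
Let $X=\Sp^m$ with $m\geq1$, let $Y=\Sp^3$ be the group of unit quaternions, and let $f\equiv1$. Let $p$ be an odd prime with $k:=2p-m\geq1$. We claim that $i_*$ can be surjective on $\pi_k$ only if
$$d\geq(k+m-6)/10.$$

Take an element of order $p$ in $\pi_{2p}(\Sp^3)=\pi_k(\Omega^m\Sp^3)\subset\pi_k(\C(X,Y),f)$, and suppose that it is represented in $\Reg_d(X,Y)$. Let $s_0$ be the base point of $\Sp^m$. The retraction $g\mapsto g(s_0)^{-1}g$ onto $\Omega^m\Sp^3$ preserves $\Reg_d(X,Y)$, so we may assume that all maps in the family are based. Restrict them to the circles cut out by the planes containing a fixed tangent line at $s_0$. We obtain an element $\alpha$ of order $p$ in $\pi_{2p-1}(\Omega\Sp^3)$ represented by loops in $\Reg_d(\Sp^1,\Sp^3)$.

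Such a loop is given by five coprime binary forms of degree at most $2d$, unique up to a scalar. Thus $\Reg_d(\Sp^1,\Sp^3)$ lies in a countable union of compact sets of dimension at most $10d+4$, and so has covering dimension at most $10d+4$. Hence $\alpha$ comes from the $2j$-skeleton $J_j$ of the James model of $\Omega\Sp^3$, where $j=5d+2$.

Suppose that $j\leq p-2$. The natural map $J_j\to\mathbb{P}^j(\mathbb{C})$ is then a $p$-local equivalence. By Serre's theorem, $\pi_{2p-1}(\mathbb{P}^j(\mathbb{C}))=\pi_{2p-1}(\Sp^{2j+1})$ is finite without $p$-torsion. This contradicts the existence of $\alpha$, so $5d+2\geq p-1$, as claimed.
\end{example}

One would like $i_*$ to be bijective for $k\leq d/C$, as in Segal's theorem. In the present generality this is false.

\begin{example}\label{noninj}
Let $X=\Sp^1\subset\mathbb{C}$, $f\equiv0$, and
$$Y=\{(x,y,z,u)\in\R^4:\ (1+x^4)u=z(z-x^2-y^2+1)\}.$$
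Since $Y$ is biregularly isomorphic to $\R^3$, the space $\C(X,Y)$ is contractible. We show that $\pi_1(\Reg_d(X,Y),f)$ is infinite for every $d\geq1$.

The set $Y\cap\{u=0\}$ is the union of a plane $\Gamma_+$ and a paraboloid $\Gamma_-$, which meet in a circle. Let $\mathcal{W}$ be the closed subset of $\Reg_d(X,Y)$ consisting of the maps into this circle with winding number $d$.

Consider a sequence in $\Reg_d(X,Y)$ converging to $g\in\mathcal{W}$. Write its terms as $(P_1,\ldots,P_4)/Q$ with binary forms of degree $2d$ whose joint coefficient vector has norm $1$. Along a subsequence these forms converge, and the limit of $Q$ is nonzero because the maps are uniformly bounded. The first coordinate of $g$ is a rational function of degree at least $2d$, so the limits of $P_1$ and $Q$ are coprime. Hence $P_1$ and $Q$ are eventually coprime. The equation of $Y$ shows that $Q^2$ divides $(Q^4+P_1^4)P_4$, so eventually $P_4=0$.

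It follows that $\mathcal{W}$ has an open neighborhood $\mathcal{N}$ consisting of maps for which $u\equiv0$ and $(x,y)$ winds $d$ times around the origin. As $\Sp^1$ is irreducible, each $g\in\mathcal{N}$ takes values in $\Gamma_+$ or in $\Gamma_-$, and in both only if $g\in\mathcal{W}$. With the corresponding sign, the formula
$$g\mapsto\pm\frac{\dist(g,\mathcal{W})}{2\dist(g,\mathcal{W})+2\dist(g,\Reg_d(X,Y)\setminus\mathcal{N})}$$
defines a continuous map $\Reg_d(X,Y)\to\R/\Z$, equal to $1/2$ outside $\mathcal{N}$.

Now follow the maps $\zeta\mapsto(t\zeta^d,0,0)$ from $t=0$ to $t=1$, then the maps $\zeta\mapsto(t\zeta^d,t^2-1,0)$ from $t=1$ to $t=0$, and return to $f$ through constant maps. The image of this loop in $\R/\Z$ meets $0$ exactly once and changes sign there. So it generates $\pi_1(\R/\Z)$.
\end{example}

Finally, without an assumption on fundamental groups there may be no sufficient degree at all.

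\begin{example}\label{pi1}
Let $Y$ be $\R^3$ with the $z$-axis and the point $(1,0,0)$ removed, embedded in $\R^4$ as the graph of the reciprocal of a polynomial. Let $X=\Sp^2$ and $f\equiv(2,0,0)$. We show that $i_*$ is not surjective on $\pi_1$ for any $d$.

On the universal cover $\widetilde Y$ the polar angle $\theta$ is a real function. Let $a_j\in\pi_2(\widetilde Y)$ be the class of a small sphere around the puncture with $\theta=2\pi j$. A nonzero trigonometric polynomial of degree at most $d$ has at most $2d$ zeros. Restricting to great circles, we see that $\theta$ oscillates by at most $(2d+1)\pi$ on any lift of a map in $\Reg_d(X,Y)$.

Fix $j>d$. Choose a map $\kappa:\widetilde Y\to\Sp^2\vee\Sp^2$ that is constant on $\{|\theta|\leq2\pi j\}$, sends $\{\theta\geq0\}$ and $\{\theta\leq0\}$ to different spheres, and sends $a_j$, $a_{-j}$ to their fundamental classes. Suppose that the Whitehead product $[a_j,a_{-j}]\in\pi_3(Y)\subset\pi_1(\C(X,Y),f)$ is represented by a loop in $\Reg_d(X,Y)$, and lift it to a loop $g_t$ in $\C(X,\widetilde Y)$.

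The map $\kappa\circ g_t$ is constant when $|\theta(g_t(s_0))|\leq\pi$. Otherwise it takes values in one sphere, determined by the sign of $\theta(g_t(s_0))$. So the class of this loop lies in $\pi_3(\Sp^2)\oplus\pi_3(\Sp^2)\subset\pi_3(\Sp^2\vee\Sp^2)$. This subgroup does not contain the Whitehead product of the two fundamental classes, a contradiction.
\end{example}

Theorem \ref{main} is a special case of Theorem \ref{general}, which allows any compact semialgebraic source. The difficulty is that a $k$-parameter family must be patched from $k+1$ local approximations, and patching them in succession multiplies the degree by a constant each time. We instead construct a bounded number of \emph{discontinuous} families of degree $O(k)$, one for each coordinate of the source. We then combine them so that the discontinuities disappear.

The algebraic part uses Banecki's strong sprays and his way of clearing denominators \cite{B1}, together with composed sprays as in \cite{G2,BK}. The topological part adapts the curve shortening of Nabutovsky and Rotman \cite{NR}, which gives an effective form of Gromov's linear bound for loop spaces \cite{G1}. Related Lipschitz estimates, with constants depending on the number of parameters, appear in \cite{BMW}. We do not compute $C$, nor do we estimate the degree in which the kernel of $i_*$ dies.

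\section{Families of maps into uniformly retract rational varieties}

In this section $Y\subset\R^n$ is a uniformly retract rational algebraic set and $K\subset\R^m$ is a compact semialgebraic set.

\begin{theorem}[see {\cite[Theorem 2.5 and Lemma 2.9]{B1}}]\label{spray}
There are an integer $\nu$, a Zariski open set $M\subset Y\times\R^\nu$ containing all $(y,v)$ with $|v|<1$, a Zariski open neighborhood $N$ of the diagonal in $Y\times Y$, and regular maps $\sigma:M\to Y$ and $\tau:N\to\R^\nu$ such that
$$\tau(y,y)=0,\qquad (y,\tau(y,z))\in M,\qquad \sigma(y,\tau(y,z))=z$$
for all $(y,z)\in N$.
\end{theorem}

For nearby points $y,z$ of a compact subset of $Y$ and $\theta\in[0,1]$, set
$$[y,z]_\theta:=\sigma(y,\theta\tau(y,z)).$$
This is a path from $y$ to $z$ that stays within a constant multiple of $|y-z|$ of $y$.

We use two elementary facts about a fixed regular map $\Phi$ on a subset $S$ of a Euclidean space. First, substituting maps of degree at most $D$ for its arguments gives a map of degree $O(D)$. Second,
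\begin{equation}\label{had}
\Phi(u')-\Phi(u)=\Phi'(u,u')(u'-u)
\end{equation}
for some regular matrix $\Phi'$ on $S\times S$. Indeed, the numerator of the left side is a polynomial vanishing on the diagonal.

Let $T$ be a compact polyhedron. A \emph{family of degree at most $D$} is a map $h$ on $T\times K$, not necessarily continuous, such that each $h(p,\cdot)$ is regular of degree at most $D$. Constants in $O(\cdot)$ never depend on $T$, on its dimension, or on the family.

\begin{lemma}\label{charts}
Let $Y_1\subset Y$ be compact. There are polynomials $Q_1,\ldots,Q_c$ with $\max_\alpha|Q_\alpha|\geq3$ on $Y_1$, a constant $\e_1>0$, and regular maps $G_\alpha$ from
$$S_\alpha:=\{(y,w,t)\in Y_1\times\R^n\times[0,\infty):\ |w-y|\leq\e_1,\ Q_\alpha(y)^2+t\geq1/2\}$$
to $Y$ such that:
\begin{enumerate}
\item[(1)] $|G_\alpha(y,w,t)-y|=O(|w-y|)$;
\item[(2)] $G_\alpha(y',w,t)-G_\alpha(y,w,t)=tA_\alpha(y,y',w,t)(y'-y)$, where $A_\alpha$ is a matrix that is regular on the set where the left side is defined.
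\end{enumerate}
\end{lemma}

\begin{proof}
By Definition \ref{urr}, each point of $Y$ has a Zariski open neighborhood $U$ in $\R^n$ and a regular map $P/Q:U\to Y$ that is the identity on $Y\cap U$. Multiply $P$ and $Q$ by a polynomial whose zero set is $\R^n\setminus U$. Then $U=\{Q\neq0\}$, and $P(y)=Q(y)y$ for all $y\in Y$. Choose finitely many such pairs and rescale them so that $\max_\alpha|Q_\alpha|\geq3$ on $Y_1$. We now omit the index $\alpha$.

As in \cite[Lemma 3.2]{B1}, for $y\in Y$ we can write
$$P(y+Q(y)^2u)=Q(y)\bigl(y+Q(y)P^*(y,u)\bigr),\qquad Q(y+Q(y)^2u)=Q(y)\bigl(1+Q(y)Q^*(y,u)\bigr),$$
where $P^*$, $Q^*$ are polynomial and vanish for $u=0$. Set
$$G(y,w,t):=\frac{y+Q(y)P^*(y,u)}{1+Q(y)Q^*(y,u)},\qquad u=\frac{w-y}{Q(y)^2+t}.$$
Since $|u|\leq2|w-y|$, this map is regular and satisfies (1) if $\e_1$ is small. It equals $y$ when $Q(y)=0$, and otherwise
\begin{equation}\label{G}
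G(y,w,t)=\frac PQ\left(w+t\,\frac{y-w}{Q(y)^2+t}\right).
\end{equation}
So its values lie in $Y$.

Let $\Delta$ be the left side of (2). By \eqref{had}, $\Delta=A'(y'-y)$ with $A'$ regular. Where $Q(y)Q(y')\neq0$, formulas \eqref{had} and \eqref{G} give $q\Delta=tA''(y'-y)$, with $A''$ and $q$ polynomial and $q\neq0$. After multiplying $A''$ and $q$ by $Q(y)Q(y')$, this identity holds everywhere. If $t=0$, then $Q(y)Q(y')\neq0$, so $q^2+t$ never vanishes. Take $A=(qA''+A')/(q^2+t)$.
\end{proof}

The next lemma removes discontinuities at the cost of a bounded factor in the degree.

\begin{lemma}\label{glue}
For every compact set $Y_0\subset Y$ there are constants $C\geq1$ and $\e_0>0$ with the following property. Let $\varphi:T\times K\to Y_0$ be continuous, let $\e\leq\e_0$ and $D\geq1$, and let
$$\omega(p,t)=\prod_j(t-t_j(p))$$
for at most $D$ continuous functions $t_j:T\to\R$. Let $w:T\times K\to\R^n$ and $h_1,\ldots,h_m:T\times K\to Y$ be families of degree at most $D$, all within $\e$ of $\varphi$. Assume that:
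\begin{enumerate}
\item[(i)] $w$ is continuous;
\item[(ii)] $h_i$ is continuous at every point $(p,x)$ with $\omega(p,x_i)\neq0$.
\end{enumerate}
Then there is a continuous family $h:T\times K\to Y$ of degree at most $CD$ within $C\e$ of $\varphi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{charts} to $Y_1=\{y\in Y:\dist(y,Y_0)\leq1\}$. We will modify the $h_i$ at most $c+m$ times, moving them by $O(\e)$ each time. For small $\e_0$ they therefore stay in $Y_1$, satisfy $|w-h_i|\leq\e_1$ and $|Q_\alpha(h_i)-Q_\alpha(\varphi)|\leq1$, and are close enough for the brackets below to be defined.

\medskip\noindent
\emph{Step 1.} There are polynomials $\Psi_1,\ldots,\Psi_c,u_1,\ldots,u_m$ in $x$ of degree $O(D)$, with coefficients continuous in $p$, such that on $T\times K$:
\begin{enumerate}
\item[(a)] $\Psi_\alpha\geq0$, and $\Psi_\alpha\geq1/2$ on $Z_\alpha:=\{|Q_\alpha(\varphi)|\leq2\}$;
\item[(b)] $u_i\geq0$, and $u_i(p,x)=0$ whenever $\omega(p,x_i)=0$;
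\item[(c)] $\Psi_1\cdots\Psi_c=u_1+\cdots+u_m$.
\end{enumerate}

The compact sets $Z_\alpha$ have no common point. Embed $T$ in some $\R^s$, and choose smooth functions $\xi_\alpha$ on $\R^s\times\R^m$ with $\xi_\alpha=1$ on $Z_\alpha$ and $\xi_1\cdots\xi_c\equiv0$. Put $\psi_i=\omega(p,x_i)^2$ and $\psi=\psi_1+\cdots+\psi_m$.

Fix $p$. The roots of $\psi_i$ are real, so we can apply Hermite interpolation one variable at a time. It shows that every smooth function on $\R^m$ is congruent, modulo the ideal generated by $\psi_1^c,\ldots,\psi_m^c$, to a unique polynomial whose degree in each $x_i$ is less than that of $\psi_i^c$. Let $\zeta_\alpha(p,\cdot)$ be this polynomial for $\xi_\alpha(p,\cdot)$. It is continuous in $p$, because divided differences of smooth functions are continuous in the nodes, even when nodes coincide.

Divide $\prod\zeta_\alpha^2$ successively by the monic polynomials $\psi_1^c,\ldots,\psi_m^c$. By uniqueness the remainder is zero, so
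$$\prod_\alpha\zeta_\alpha^2=\sum_ia_i\psi_i^c,$$
where the polynomials $a_i$ have degree $O(D)$ and are continuous in $p$.

Set $\Psi_\alpha=\zeta_\alpha^2+\Lambda\psi$ for a positive number $\Lambda$. Since $\zeta_\alpha=1$ on $Z_\alpha\cap\{\psi=0\}$, condition (a) holds for large $\Lambda$. Expanding the product gives $\prod\Psi_\alpha=\prod\zeta_\alpha^2+\psi R$, with a polynomial $R\geq\Lambda^c\psi^{c-1}$. Then
$$u_i:=a_i\psi_i^c+\psi_iR\geq(\Lambda^c-|a_i|)\psi_i^c$$
satisfies (b) and (c) for large $\Lambda$. The size of $\Lambda$ has no effect on degrees.

\medskip\noindent
\emph{Step 2.} Write $\Pi_l=u_1+\cdots+u_l$. Call a system $h_1,\ldots,h_l$ of $Y$-valued families of degree $O(D)$, within $O(\e)$ of $\varphi$, \emph{admissible} if:
\begin{itemize}
\item $h_i-h_j=\Pi_lB_{ij}$ for some families $B_{ij}$ of degree $O(D)$;
\item $h_i$ is continuous at every point where $u_i\neq0$ or $\Pi_l=0$.
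\end{itemize}
We construct an admissible system with $l=m$.

For $\alpha=1,\ldots,c$ in turn, replace each $h_i$ by $G_\alpha(h_i,w,\Psi_\alpha)$. By (a), the argument lies in $S_\alpha$. By Lemma \ref{charts}(2), this operation multiplies $h_i-h_j$ by $\Psi_\alpha$ and by a matrix family of degree $O(D)$. So (c) gives the first condition.

The operation preserves continuity at any given point. It also creates continuity where $\Psi_\alpha=0$, because $G_\alpha$ is continuous on the closed set $S_\alpha$, the set $Y_1$ is compact, and $G_\alpha(y,w,0)$ does not depend on $y$. Together with (ii), (b) and (c), this gives the second condition.

\medskip\noindent
\emph{Step 3.} An admissible system of length $l\geq2$ yields one of length $l-1$.

By \eqref{had}, $\tau(h_l,h_i)=\Pi_lV_i$ for a family $V_i$ of degree $O(D)$. For $i<l$ put
$$h_i':=\sigma(h_l,\Pi_{l-1}V_i).$$
Pointwise, $h_i'=[h_l,h_i]_\theta$, where $\theta=\Pi_{l-1}/\Pi_l\in[0,1]$ if $\Pi_l\neq0$, and $\theta=0$ otherwise. Thus $h_i'$ is well defined and close to $\varphi$. The defining formula shows that it has degree $O(D)$. By \eqref{had}, $h_i'-h_l$ is $\Pi_{l-1}$ times a family of degree $O(D)$, and hence so is $h_i'-h_j'$.

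Consider a point where $u_i\neq0$ or $\Pi_{l-1}=0$. If $\Pi_l=0$ there, then $h_i$ and $h_l$ are continuous and equal at this point, so $h_i'$ is continuous. Otherwise $\theta$ is continuous at the point, and there are three cases.
\begin{itemize}
\item If $\theta=0$, then $u_l\neq0$, so $h_l$ is continuous, and the bracket does not depend on $h_i$.
\item If $\theta=1$, then $u_i\neq0$, so $h_i$ is continuous, and the bracket does not depend on $h_l$.
\item If $0<\theta<1$, then both $h_i$ and $h_l$ are continuous.
\end{itemize}
By compactness of $Y_1$, in each case $h_i'$ is continuous at the point.

\medskip
After $m-1$ applications of Step 3, a single family remains. It is continuous both where $u_1\neq0$ and where $\Pi_1=u_1=0$, and we take it as $h$.
\end{proof}

The discontinuous families will come from the next lemma. Let $\Delta^k\subset\R^{k+1}$ be the standard simplex. For $\lambda\in\Delta^k$ and $0\leq j\leq k+1$, put $t_j(\lambda)=\lambda_0+\cdots+\lambda_{j-1}$.

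\begin{lemma}\label{sweep}
Let $q\geq1$ be an integer. There are regular maps $\chi_\lambda:(0,1)\to\Delta^k$ of degree at most $2qk$, indexed by $\lambda\in\Delta^k$, such that:
\begin{enumerate}
\item[(1)] $\chi_\lambda$ takes values in the smallest face containing $\lambda$;
\item[(2)] every value of $\chi_\lambda$ is within $\ell^1$-distance $4^{1-q}$ of the $1$-skeleton of that face;
\item[(3)] $(\lambda,t)\mapsto\chi_\lambda(t)$ is continuous wherever $t$ differs from all $t_j(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
$$b_j(t)=\frac1{t-t_{j+1}}-\frac1{t-t_j},\qquad \chi_\lambda=\frac{(b_0^{2q},\ldots,b_k^{2q})}{b_0^{2q}+\cdots+b_k^{2q}}.$$
In the second formula we may replace the $b_j$ by the polynomials $\lambda_j\prod_{l\neq j,j+1}(t-t_l)$, divided by their greatest common divisor. The denominator then has no real zero. So $\chi_\lambda$ is regular of degree at most $2qk$. Properties (1) and (3) are clear.

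For $t_j<t<t_{j+1}$, all $b_l(t)$ with $l\neq j$ are nonnegative, and their sum telescopes:
$$\sum_{l\neq j}b_l(t)\leq\frac1{t-t_j}+\frac1{t_{j+1}-t}=|b_j(t)|.$$
With at most one exception these terms are at most $|b_j(t)|/2$. The $2q$-th powers of the nonexceptional terms therefore add up to at most $2^{1-2q}b_j(t)^{2q}$. This proves (2) for $t$ different from all $t_l$, and by continuity in $t$ it holds everywhere.
\end{proof}

If $\dim T\leq k$, a \emph{colored triangulation} of $T$ is one whose vertices have colors $0,\ldots,k$, with adjacent vertices colored differently. Barycentric subdivision provides arbitrarily fine ones. The \emph{carrier} of $p\in T$ is the smallest simplex containing $p$. Listing the barycentric coordinates of $p$ by color gives a point $\lambda(p)\in\Delta^k$.

We write edges as $ab$, where $a$ has the smaller color, and we count each vertex as a degenerate edge $aa$. Closed stars are denoted by $\St$. From now on
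$$r:=m+2^{m+1}.$$
The following purely topological lemma is proved in Section 3.

\begin{lemma}\label{top}
Let $Y_0\subset\R^n$ be a compact triangulable set whose components have finite fundamental groups. Let $W\subset[0,1]^m$ be a union of closed cubes of the grid $L_0^{-1}\Z^m$, for some positive integer $L_0$. Let $f:W\to Y_0$ be continuous and $\e>0$. Then there are a compact metric space $\Omega$, a modulus of continuity $\mu$, and continuous maps
$$\pr:\Omega\to W,\qquad\Theta:\Omega\times[0,1]\to Y_0,\qquad\Theta(\cdot,0)=f\circ\pr,$$
with the following property.

Let $k\geq1$, and let $T$ be an $r$-connected compact polyhedron of dimension at most $k$. Every continuous map $T\times W\to Y_0$ whose slices are homotopic to $f$ is homotopic to a map $\varphi$ for which there exist a colored triangulation of $T$, sections $\gamma_a$ of $\pr$ for its vertices, and homotopies of sections $\gamma_{ab}$ from $\gamma_a$ to $\gamma_b$ for its edges (constant if $a=b$), such that:
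\begin{enumerate}
\item[(1)] $\dist(\gamma_{ab}(x,t),\gamma_{ab}(x',t'))\leq\mu(k|x-x'|+|t-t'|)$;
\item[(2)] $|\Theta(\gamma_{ab}(x,t),1)-\varphi(p,x)|<\e$ for all $p\in\St(ab)$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{families}
Assume that the components of $Y$ have finite fundamental groups, and let $f\in\Reg(K,Y)$. There is a constant $C$ with the following property. If $k\geq1$ and $T$ is an $r$-connected compact polyhedron of dimension at most $k$, then every continuous map from $T$ to the path component of $f$ in $\C(K,Y)$ is homotopic to a map into the path component of $f$ in $\Reg_{Ck}(K,Y)$.
\end{theorem}

\begin{proof}
After an affine change of coordinates, $K\subset(0,1)^m$. Choose a neighborhood $W$ of $K$ as in Lemma \ref{top} that retracts onto $K$. Let $Y_0$ be the intersection of $Y$ with a large closed ball. It contains $f(K)$ and is a triangulable deformation retract of $Y$ \cite[Chapter 9]{BCR}. Using both retractions, we may assume that $f$ and the given family are defined on $W$ and take values in $Y_0$.

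Let $C'$ and $\e_0$ be the constants of Lemma \ref{glue}. Fix $\e\leq\e_0$ so small that $[y,z]_\theta$ is defined whenever $y,z\in Y$ are within $C'\e$ of a common point of $Y_0$. Apply Lemma \ref{top} with $\e/2$, and replace the given family by $\varphi$.

\medskip\noindent
\emph{Step 1. Polynomial lifts over the edges.} Choose $j$ so large that the maps
$$\tau\bigl(\Theta(\cdot,\tfrac{l-1}{j}),\Theta(\cdot,\tfrac lj)\bigr),\qquad l=1,\ldots,j,$$
are defined on $\Omega$ and have norm less than $1$. Together they form a map $V:\Omega\to U$, where $U$ is the product of $j$ open unit balls of $\R^\nu$. The regular map
$$\widehat\sigma:Y\times U\to Y,\qquad\widehat\sigma(y,v_1,\ldots,v_j)=\sigma(\cdots\sigma(y,v_1)\cdots,v_j),$$
satisfies $\widehat\sigma(f(\pr z),V(z))=\Theta(z,1)$. By compactness there is $\delta>0$ such that
\begin{equation}\label{close}
|v-V(z)|\leq2\delta\quad\Longrightarrow\quad v\in U\ \text{ and }\ |\widehat\sigma(f(\pr z),v)-\Theta(z,1)|<\e/2.
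\end{equation}
None of these choices depends on $T$ or $k$.

Multiply $V\circ\gamma_{ab}$ by a fixed smooth function of $x$ that equals $1$ on $K$ and is supported in the interior of $W$. Then apply a linear Jackson approximation operator in each variable $x_i\in[0,1]$, and a Bernstein operator in $t$. By Lemma \ref{top}(1), degrees $O(k)$ in $x$ and $O(1)$ in $t$ suffice to obtain polynomial maps $v_{ab}(x,t)$ within $\delta$ of $V\circ\gamma_{ab}$ on $K\times[0,1]$.

We use the same operators for all edges. Bernstein operators preserve values at the endpoints, so
$$v_{ab}(x,t)=(1-t)v_a(x)+tv_b(x)+t(1-t)z_{ab}(x,t),$$
where $v_a:=v_{aa}$ and $z_{ab}$ is polynomial. Since the degree in $t$ is bounded, $v_a$, $z_{ab}$ and $\partial_tz_{ab}$ are $O(1)$ on $K\times[0,1]$.

\medskip\noindent
\emph{Step 2. The discontinuous families.} For $p\in T$ with barycentric coordinates $p_a$, put
$$v(x,p)=\sum_ap_av_a(x)+\sum_{ab,\ a\neq b}p_ap_b\,z_{ab}(x,p_b).$$
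This agrees with $v_{ab}$ on the edge $ab$. On each simplex it is a polynomial of degree $O(k)$ in $x$ and of total degree $O(1)$ in the $p_a$. Since $\sum p_a=1$, its partial derivatives in the $p_a$ are $O(1)$ for $x\in K$. So on each simplex it is Lipschitz in $p$ for the $\ell^1$-metric, with a constant $A$ independent of $T$ and $k$.

Fix $q$ with $4^{1-q}A\leq\delta$. Let $\chi(p,t)$ be the point of the carrier of $p$ whose coordinates are $\chi_{\lambda(p)}(t)$, as in Lemma \ref{sweep}. Define
$$h_i(p,x)=\widehat\sigma\bigl(f(x),v(x,\chi(p,x_i))\bigr),\qquad i=1,\ldots,m.$$
By Lemma \ref{sweep}(2), formula \eqref{close} and Lemma \ref{top}(2), the map $h_i$ is defined on $T\times K$ and is within $\e$ of $\varphi$. The coordinates of $\chi(p,\cdot)$ have numerators and a common denominator of degree $O(k)$, so $h_i$ is a family of degree $O(k)$. It is continuous wherever $\omega(p,x_i)\neq0$, where
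$$\omega(p,t)=\prod_{l=0}^{k+1}\bigl(t-t_l(\lambda(p))\bigr).$$

\medskip\noindent
\emph{Step 3. Conclusion.} Write the regular map $g_a:=\widehat\sigma(f,v_a)$ as $P_a/R_a$, with $P_a$ and $R_a$ of degree $O(k)$ and $R_a$ nowhere zero on $K$. Then
$$w(p,x)=\frac{\sum_ap_aR_a(x)P_a(x)}{\sum_ap_aR_a(x)^2}$$
is a continuous family of degree $O(k)$. Its value is a convex combination of the $g_a(x)$ with $p_a>0$, so it is within $\e$ of $\varphi$.

Lemma \ref{glue} now provides a continuous family $h$ of degree $O(k)$, homotopic to $\varphi$ through $[\varphi,h]_\theta$. For a vertex $a$, the paths $\widehat\sigma(f,\theta v_a)$ and $[g_a,h(a,\cdot)]_\theta$ join $f$ to $h(a,\cdot)$ through regular maps of degree $O(k)$.
\end{proof}

We can now prove Theorem \ref{main} in a more general form.

\begin{theorem}\label{general}
Under the assumptions of Theorem \ref{families}, there is a constant $C$ such that
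$$i_*:\pi_k(\Reg_d(K,Y),f)\to\pi_k(\C(K,Y),f)$$
is a split surjection for all $k\geq1$ and $d\geq Ck$.
\end{theorem}

\begin{proof}
Write $\Reg_d$ and $\C$ for the two spaces. A splitting for one value of $d$ gives one for all larger values.

Induction on the simplices of a triangulation of $K$ shows that $\pi_k(\C,f)$ is obtained by finitely many extensions from subquotients of homotopy groups of $Y$. By assumption and Serre's theorem, these are finite or finitely generated abelian. Hence $\pi_k(\C,f)$ is finitely presented.

\medskip\noindent
\emph{Step 1. The case $k>r$.} Let $T$ be a finite $(k-1)$-connected Moore complex of dimension at most $k+1$, with a based map $T\to\C$ inducing an isomorphism on $\pi_k$. By Theorem \ref{families}, this map is homotopic to a map into the path component of $f$ in $\Reg_d$, where $d=O(k)$. After a change of base point we obtain homomorphisms
$$\pi_k(T)\to\pi_k(\Reg_d,f)\to\pi_k(\C,f)$$
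whose composite is an isomorphism.

\medskip\noindent
\emph{Step 2. The case $k\leq r$.} Only finitely many $k$ remain, so any finite bound on $d$ will do. By finite presentation, it suffices to show that
$$\varinjlim_d\pi_k(\Reg_d,f)\to\pi_k(\C,f)$$
is bijective. This is implicit in the proof of \cite[Theorem 2.5]{K}; here is a direct argument.

Let $T$ be a compact polyhedron and $\varphi:T\times K\to Y$ a continuous map with slices homotopic to $f$. Each slice has the form $\widehat\sigma(f,v)$ for some composed spray $\widehat\sigma$ and some continuous $v$. By the Weierstrass theorem it is a limit of regular maps. Choose a fine colored triangulation of $T$, with colors $0,\ldots,\dim T$, and regular maps $g_a$ close to $\varphi(p,\cdot)$ for $p\in\St(a)$.

For each color in turn, and each vertex $a$ of that color, replace $\varphi$ over $\St(a)$ by $[\varphi,g_a]_\theta$, where $\theta=\min(1,(1+\dim T)p_a)$. Every $p$ has $\theta=1$ at some stage, so the final family has bounded degree. Scaling $\theta$ gives a homotopy to the original family. This homotopy has bounded degree over any subset of $T$ over which the original family had bounded degree. Taking a $k$-sphere with its base point gives surjectivity, and taking a $(k+1)$-ball with its boundary gives injectivity.
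\end{proof}

\section{Deformations of families of continuous maps}

It remains to prove Lemma \ref{top}. We regard ordered simplicial complexes as simplicial sets. A \emph{refinement} of a simplicial map defined on such a complex $S$ is its composite with the last vertex map $\ell:S'\to S$ of an iterated barycentric subdivision.

\begin{lemma}\label{finite}
Let $F\to B$ be a minimal Kan fibration over a finite simplicial set. Suppose that its fibers have finitely many components, and that the homotopy groups of these components are finitely generated abelian and vanish in large dimensions. Then there is a simplicial subset $E\subset F$, finite in each dimension, with the following property. If a map from a finite ordered complex to $B$ lifts to $F$, then some refinement of it lifts to $E$.
\end{lemma}

\begin{proof}
The Moore--Postnikov tower $F\to\cdots\to F_1\to F_0\to B$ is finite, and $F_0\to B$ is a finite covering. We use the standard description of its other stages \cite[Chapter VI]{GJ}. For $j\geq1$ there are a local system $\mathcal{A}$ of finitely generated abelian groups on $F_{j-1}$ and a normalized cocycle $\kappa\in Z^{j+1}(F_{j-1};\mathcal{A})$. Lifts to $F_j$ of a map $u:S\to F_{j-1}$ correspond naturally to normalized cochains $c\in C^j(S;u^*\mathcal{A})$ with $\delta c=u^*\kappa$. Lifts that differ by a coboundary are homotopic over $F_{j-1}$.

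We construct $E_j\subset F_j$, finite in each dimension, such that every map from a finite ordered complex $S$ to $F$ has a refinement homotopic over $B$ to a map projecting into $E_j$. Take $E_0=F_0$, and suppose that $E_{j-1}$ is given.

Choose a norm on $\mathcal{A}\otimes\R$ at each vertex of $E_{j-1}$. There are finitely many edges, so transport along an edge changes norms by a bounded factor. Also, $\kappa$ is bounded on $E_{j-1}$. Below, ``bounded'' means bounded independently of $S$ and of the maps considered.

Let $u:S\to E_{j-1}$ and $\delta c=u^*\kappa$. Tensor with $\R$, and extend cochains on $S$ first to alternating functions of vertices, then multi-affinely to tuples of points in a common simplex. This extension commutes with $\delta$. On a subdivision $S'$ define
$$(Db)(w_0,\ldots,w_i)=\sum_{l=0}^i(-1)^lb(w_0,\ldots,w_l,\ell w_l,\ldots,\ell w_i).$$
The prism identity reads
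$$\ell^*c=c|_{S'}+D(u^*\kappa)+\delta Dc.$$

The extension of $c$ vanishes on constant tuples, so $c|_{S'}$ is bounded by $1$ when $S'$ is fine enough. The term $D(u^*\kappa)$ is bounded. Choose a cochain $h$ with coefficients in $\mathcal{A}$ at bounded distance from $Dc$. Then all values of $\ell^*c-\delta h$ have norm at most some $R$ independent of $S$, $u$ and $c$.

Let $E_j$ consist of the simplices of $F_j$ over $E_{j-1}$ whose cochains are bounded by $R$. It is finite in each dimension, since the torsion subgroups of $\mathcal{A}$ are finite. The homotopy from $\ell^*c$ to $\ell^*c-\delta h$ lifts to $F$, which completes the induction.
\end{proof}

We also need a substitute for open stars. Let $\|F\|$ be the realization of $F$ that uses face maps only, so that it has one cell for every simplex of $F$. It is homotopy equivalent to the usual realization. Each point of $\|F\|$ is an interior point of a unique standard simplex, and a \emph{mark} at the point is a vertex of that standard simplex.

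Marked points form a space, glued from the sets $\{t\in\Delta^j:t_i>0\}$, one for each simplex of $F$ and each of its vertices $i$. Its projection to $\|F\|$ is a local homeomorphism. Indeed, every point near $z$ lies in a simplex with a specified face containing $z$, and so inherits each mark at $z$.

A continuous map $g$ from a metric space to $\|F\|$ is \emph{small} on a subset $A$ if $g|_A$ has a continuous lift to the space of marked points. Such a lift is a \emph{marking}. Every continuous map is small near each point. As for any local homeomorphism, a lift over a compact set extends to a neighborhood.

Suppose we are given markings of $g$ on finitely many closed sets $A_u$, and a partition of unity $\beta_u$ supported in these sets. Within the simplex containing $g(x)$, move $g(x)$ linearly to the average of the marks with weights $\beta_u(x)$. We call this homotopy \emph{straightening}. It is continuous and has two further properties.
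\begin{itemize}
\item If some $\beta_u$ is positive on a set $A$, the homotopy is small on $A\times[0,1]$, since the mark $u$ keeps a positive coordinate.
\item On a connected subset of $A_{u_0}\cap\cdots\cap A_{u_j}$, the marks $u_0,\ldots,u_j$ span a fixed simplex of $F$, in fixed positions. If the other weights vanish there, the final map is a fixed function of $\beta_{u_0},\ldots,\beta_{u_j}$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{top}]
\emph{Step 1. Lifting the family.} Triangulate $W$ so that all faces of its cubes are subcomplexes, and triangulate $Y_0$ with simplices of diameter less than $\e$. Let $\iota:Y_0\to P$ be the $r$th Postnikov section, with $P$ a Kan complex, and let $f':W\to P$ be a simplicial map representing $\iota\circ f$.

Consider the fibration over $W\times Y_0$ whose fiber at $(x,y)$ is the space of paths in $P$ from $f'(x)$ to $\iota(y)$. Let $F\to W\times Y_0$ be a minimal model of it. By the assumption on $Y_0$ and Serre's theorem, Lemma \ref{finite} applies and gives $E\subset F$. Let $\eta:\|F\|\to Y_0$ be the projection.

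For a closed face $\square$ of a cube of $W$, of any dimension, let $F_\square$ be the part of $F$ over $\square$. It is equivalent to a homotopy fiber of $\iota$, so it is $r$-connected. Call a map $g:T\times W\to\|F\|$ \emph{carried} if $g(T\times\square)\subset\|F_\square\|$ for all $\square$.

Let $\varphi_0:T\times W\to Y_0$ be the given family. The space of maps from $W$ to $P$ has no homotopy above dimension $r$, and $T$ is $r$-connected. So $\iota\circ\varphi_0$ is homotopic to $(p,x)\mapsto f'(x)$. Hence a simplicial approximation of $\varphi_0$, paired with a refinement of the projection to $W$, lifts to $F$. Lemma \ref{finite} gives a carried map
$$g:T\times W\to\|E\|\quad\text{with}\quad\eta\circ g\simeq\varphi_0.$$
In the same way, fix a carried map $e:W\to\|E\|$ with $\eta\circ e\simeq f$.

For a simplicial subset $E'\subset F$ that is finite in each dimension, let
$$\Omega(E')=\bigcup_\square\ \square\times\|E'\cap F_\square\|^{(2^{m+1})}\subset W\times\|F\|,$$
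where the superscript denotes a skeleton. This is a finite complex of dimension at most $r$. Since each $F_\square$ is $r$-connected, induction on the faces gives a homotopy
$$\Gamma:\Omega(E')\times[0,1]\to\|F\|$$
from $(x,z)\mapsto z$ to $(x,z)\mapsto e(x)$ that keeps the piece indexed by $\square$ inside $\|F_\square\|$. Its image is compact. It therefore lies in $\|E''\|$ for some simplicial subset $E''\supset E'$ that is finite in each dimension.

\medskip\noindent
\emph{Step 2. Shortening in one direction.} An \emph{$(i,L)$-box} is a set $W\cap(I_1\times\cdots\times I_m)$, where $I_1,\ldots,I_i$ are closed intervals of length at most $1/L$ and the other factors are points. Call $g$ \emph{$(i,L)$-tame} if it is small on $\{p\}\times B$ for every $p\in T$ and every $(i,L)$-box $B$. Every continuous map is $(0,L)$-tame.

Let $g:T\times W\to\|E'\|$ be carried and $(i-1,L)$-tame, where $L\geq k+1$ is a multiple of $L_0$. We claim that $g$ is homotopic to a carried $(i,CL)$-tame map into $\|E''\|$, with an integer $C$ independent of $T$, $k$, $L$ and $g$.

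Take a grid refining that of $W$, with mesh $1/(2L)$ in the first $i-1$ directions and very small mesh in the others. Let $\beta_u$ be its multi-affine hat functions, and put $A_u=W\cap\operatorname{supp}\beta_u$. By tameness and compactness, we can choose the small mesh and a colored triangulation of $T$ so that $g$ is small on every $\St(a)\times A_u$. Fix markings on these sets.

Straightening deforms $g$ on $\St(a)\times W$ to a map $g_a$, which does not depend on $p$ because $\St(a)$ is connected. On each grid cell in $W$, the map $g_a$ is a function of $2^m$ hat functions, taken from a finite list that depends only on $E'$. Moreover, $(x,g_a(x))\in\Omega(E')$. Define
$$H_a:\St(a)\times W\times[0,1]\to\|E''\|$$
by straightening during the first third of $[0,1]$, resting during the second third, and following $\Gamma(x,g_a(x),\cdot)$ during the last. This is a carried homotopy from $g$ to $e$.

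There is an integer $C_1\geq4$, depending only on $E'$, $\Gamma$ and $e$, such that:
\begin{enumerate}
\item[(a)] $H_a$ is small on $\{p\}\times B\times I$ for every $(i-1,C_1L)$-box $B$ and every interval $I$ of length at most $1/C_1$;
\item[(b)] $e$ is small on every $(m,C_1)$-box.
\end{enumerate}
Statement (b) follows from the Lebesgue number lemma. For the straightening part of (a), note that some $\beta_u$ is positive on $B$. For the other part, any two grid cells of $W$ that meet $B$ have a common point in $B$. So the finite list shows that the image of $B$ under $x\mapsto(x,g_a(x))$ has uniformly small diameter when $C_1$ is large. Now apply the Lebesgue number lemma to $\Gamma$.

By (a) and compactness, there is also $\delta>0$, which may depend on the family, such that:
\begin{enumerate}
\item[(c)] $H_a$ is small on $\{p\}\times B'\times\{s\}$ whenever $B'$ is obtained from an $(i-1,C_1L)$-box by replacing its $i$th factor with an interval of length at most $\delta$.
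\end{enumerate}

We now follow the idea of \cite{NR}. Fix $p\in T$ and an interval $J=[b,b+1/L_0]$ with $b\in L_0^{-1}\Z$. Put
$$b_j=b+t_j(\lambda(p))/L_0,\qquad d_j=\min(1,\lambda_j(p)/\delta).$$
Divide $J$ into $7(k+1)$ equal subintervals, forming consecutive groups of seven indexed by $j=0,\ldots,k$. As $x_i$ runs through the $j$th group, let the pair $(\rho,s)$ move along the polygonal path
$$(b_j,0)\to(b_j,d_j)\to(b_{j+1},d_j)\to(b_{j+1},0).$$
It moves linearly on the second, fourth and sixth subintervals, and rests on the others. Let $x^\rho$ be $x$ with $x_i$ replaced by $\rho$, and set
$$g'(p,x)=H_a(p,x^\rho,s),$$
where $a$ is the vertex of color $j$ in the carrier of $p$. If there is no such vertex, then $s=0$, and we use $g(p,x^\rho)$.

Since $H_a(\cdot,\cdot,0)=g$, the map $g'$ is continuous. The point $x^\rho$ lies in every face containing $x$, so $g'$ is carried. Scaling $s$ to $0$ and then moving $\rho$ linearly to $x_i$ gives a homotopy from $g'$ to $g$.

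Let $C=8L_0C_1$. On an $(i,CL)$-box, $x_i$ covers less than the fraction $1/C_1$ of one subinterval, so it meets at most one of the moving parts. For fixed $p$, the map $g'$ is thus given there by a single $H_a$, and one of three cases occurs.
\begin{itemize}
\item If $\rho$ is constant, then $s$ varies by at most $1/C_1$, and (a) applies.
\item If $s\equiv1$, then $g'=e(x^\rho)$ and $\rho$ varies by at most $1/C_1$, so (b) applies.
\item If $s\equiv d_j<1$, then $\rho$ varies by at most $\lambda_j(p)<\delta$, and (c) applies.
\end{itemize}
Hence $g'$ is $(i,CL)$-tame, which proves the claim.

\medskip\noindent
\emph{Step 3. Conclusion.} Start with $L=L_0(k+1)$, and apply Step 2 for $i=1,\ldots,m$. We obtain a carried $(m,L)$-tame map $g:T\times W\to\|E^*\|$ with $L=O(k)$, where $E^*$ is finite in each dimension and does not depend on $T$, $k$ or the family. The map $\varphi:=\eta\circ g$ is homotopic to $\varphi_0$.

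Let $\Omega=\Omega(E^*)$, with $\pr(x,z)=x$ and its homotopy $\Gamma$. Define $\Theta$ by following a fixed homotopy from $f(x)$ to $\eta(e(x))$, and then $\eta\circ\Gamma$ backwards. Thus $\Theta(x,z,1)=\eta(z)$.

Use the grid of mesh $1/(2L)$ in all directions. Choose a fine colored triangulation of $T$ and markings of $g$ on the sets $\St(a)\times A_u$. For an edge $ab$ and $p\in\St(ab)$, let $g_{ab}(x,t)$ be the average of the marks at $g(p,x)$, with weights $(1-t)\beta_u(x)$ on those belonging to $a$ and weights $t\beta_u(x)$ on those belonging to $b$. This does not depend on $p$, and it involves at most $2^{m+1}$ marks. Put
$$\gamma_{ab}(x,t)=(x,g_{ab}(x,t))\in\Omega,\qquad\gamma_a=\gamma_{aa}.$$

On each grid cell, $g_{ab}$ is a function of these weights, taken from a finite list that depends only on $E^*$. Since $L=O(k)$, this gives (1). The points $g_{ab}(x,t)$ and $g(p,x)$ lie in one closed cell of $\|F\|$, which $\eta$ maps into a simplex of $Y_0$. This gives (2).
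\end{proof}

\end{document}
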